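\documentclass[a4paper, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\lm}{\longrightarrow}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\D}{\mathsf{D}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calh}{\mathcal{H}}
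\newcommand{\lt}{\otimes^{\mathbf{L}}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Rhom}{\mathbf{R}Hom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\add}{add}

\begin{document}

\title{When the Serre stable moduli stack recovers a projective stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Lerner showed that a Fano or anti-Fano smoothly weighted projective variety with a tilting bundle is the moduli stack of Serre stable representations of the endomorphism algebra. We replace their hypotheses by a necessary and sufficient condition, valid for every smooth projective Deligne--Mumford stack. In several cases it reduces to a condition on the dimension vector alone, and we show by example that this reduction fails in general. As applications, we prove that the Fano hypothesis is necessary when the global dimension is minimal, and that the theorem does not extend to all concealed canonical algebras.
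\end{abstract}
\maketitle

The base field $k$ is algebraically closed and has characteristic zero.

\section{Introduction}

Let $\Y$ be a smooth projective Deligne--Mumford stack of dimension $d$, with canonical bundle $\omega$ and a basic tilting bundle $\calt=\bigoplus_v\calt_v$. The algebra $A=\End\calt$ is derived equivalent to $\Y$, and one would like to see $\Y$ itself as a moduli stack of $A$-modules. Chan and Lerner \cite{CL} proposed a candidate, modelled on the point objects of Bondal and Orlov \cite{BO}. A module $M$ is \emph{Serre stable} if $M\simeq\nu_dM$, where $\nu_d=-\lt_ADA[-d]$. The \emph{Serre stable moduli stack} $\X^S$ is the fixed point stack of $\nu_d$ on the rigidified moduli stack of modules of dimension vector $\vec d=(\rk\calt_v)_v$. The family $\calt^\vee$ defines a morphism
\[\iota\colon\Y\lm\X^S .\]

The main result of Chan and Lerner \cite[Theorem~1.1]{CL} says that $\iota$ is an isomorphism when $\Y$ is Fano or anti-Fano and is \emph{smoothly weighted}, that is, a variety weighted along disjoint smooth divisors. They also treat weighted projective lines for which $\vec d$ is minimal Coxeter stable. At the end of \cite[Section~10]{CL} they suggest that much weaker hypotheses should suffice, and express the hope that the theorem holds for all concealed canonical algebras.

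Two later works bear on this problem. Abdelgadir and Chan \cite{AC} recover a stack from the skyscraper sheaves fixed by a faithful collection of line bundles, and transfer this to $A$-modules under ampleness hypotheses. Ito and Olander \cite{IO} extend Bondal--Orlov reconstruction to stacks whose canonical bundle is not torsion on any curve. In both, the hypotheses force invariant sheaves to have finite support. Our aim is to decide exactly when $\iota$ is an isomorphism, with no assumption of this kind.

We need two notions. We call $\omega$ \emph{faithful} if every inertia group of $\Y$ acts faithfully on the fibre of $\omega$. The \emph{torsion dimension} $e$ of $\Y$ is the largest dimension of a normal projective variety, finite over $\Y$, on which $\omega$ becomes torsion.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:1}
Let $\Y$ be any smooth projective Deligne--Mumford stack with a tilting bundle. Then $\iota\colon\Y\to\X^S$ is an isomorphism if and only if
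\begin{enumerate}
\item $\omega$ is faithful, and
\item $\Ext^i_A(M,N)=0$ for $0\le i<e/2$ and all non-isomorphic Serre stable modules $M,N$ of dimension vector $\vec d$.
\end{enumerate}
Under condition (i) alone, $\iota$ is an open immersion.
\end{thm}

For smoothly weighted varieties (i) is automatic. In the Fano and anti-Fano cases $e=0$, so (ii) is empty and we recover \cite[Theorem~1.1]{CL}. Sufficiency for $e=0$ is what the methods of \cite{AC} and \cite{IO} would lead one to expect, and the interest lies in $e>0$. For all surfaces, and all threefolds on which $\omega$ is not torsion, condition (ii) involves only homomorphisms.

One may ask for a criterion which involves only the dimension vector. Say that a dimension vector \emph{splits} if it is the sum of the dimension vectors of two non-zero Serre stable modules. A minimal Coxeter stable vector does not split, so the next result contains the second case treated in \cite{CL}.

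\begin{thm}[Theorems~\ref{thm:split}, \ref{thm:gldim} and \ref{thm:fourfold}]\label{thm:2}
Suppose that $e\le1$ or that $\gldim A=d$. Then $\iota$ is an isomorphism if and only if $\vec d$ does not split. When $\gldim A=d$, this holds if and only if $\Y$ is Fano and $\omega$ is faithful.

The bound $e\le 1$ is sharp: on a certain smooth toric fourfold with $e=2$, there is a tilting bundle for which $\vec d$ does not split and $\iota$ is not an isomorphism.
\end{thm}

In low dimensions the answer can be read off from $\calt$. In particular, the hope mentioned above is not fulfilled.

\begin{thm}[Theorems~\ref{thm:tubular} and \ref{thm:surface}, Corollary~\ref{cor:squid}]\label{thm:3}
\leavevmode
\begin{enumerate}
\item On a weighted projective line, $\iota$ fails to be an isomorphism exactly when $\Y$ is tubular and the slopes of all the $\calt_v$ lie in $[n,n+1]$ for one integer $n$. There are concealed canonical algebras $A$ for which this happens for every realisation of $A$ as $\End\calt$.
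\item On a smooth projective surface with big anticanonical class, $\iota$ fails to be an isomorphism exactly when $\calt|_C$ is a sum of copies of $\calo_C(a)$ and $\calo_C(a+1)$ for some $(-2)$-curve $C$ and integer $a$.
\end{enumerate}
\end{thm}

The outcome thus depends on $\calt$ as well as on $\Y$. Our last result shows that a good choice of $\calt$ can make up for any amount of torsion in $\omega$.

\begin{thm}[Theorem~\ref{thm:bundle}]\label{thm:4}
Let $\Y$ be a projective bundle, of positive relative dimension, over a smooth projective stack with a tilting bundle. If $\omega$ is faithful, for instance if $\Y$ is a variety, then $\Y$ has a tilting bundle for which $\iota$ is an isomorphism.
\end{thm}

Two questions are left open. We do not know whether the range $i<e/2$ in Theorem~\ref{thm:1} can be shortened when $e\ge3$. Nor do we know whether Theorem~\ref{thm:4} extends to every $\Y$ which has a tilting bundle and faithful $\omega$.

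The paper is organised as follows. Section~\ref{sec:prelim} translates Serre stable modules into complexes on $\Y$. Section~\ref{sec:open} identifies $\Y$ with an open substack of $\X^S$, and Section~\ref{sec:main} proves Theorem~\ref{thm:1}. The splitting criterion is established in Section~\ref{sec:split}, applied to curves and surfaces in Section~\ref{sec:low}, and shown to be sharp in Section~\ref{sec:fourfold}. Projective bundles are treated in Section~\ref{sec:bundle}.

\vspace{3mm}
\noindent\textbf{Conventions} A \emph{smooth projective stack} is a connected smooth proper Deligne--Mumford stack whose coarse moduli space is projective. We write $\pi$ for the map to the coarse moduli space, so $\pi_*$ is exact, and $\call$ for the pullback of a fixed very ample line bundle. A tilting bundle has no higher self-extensions and generates $\D^b(\Y)$ as a thick subcategory. Repeated summands of tilting bundles are discarded without comment. Modules are right modules, and $D=\Hom_k(-,k)$.

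\section{Serre stable modules as complexes}\label{sec:prelim}

In this section we recall the stack $\X^S$ and record two lemmas on the complexes which correspond to its points.

The following facts are standard. The algebra $A$ has finite global dimension, since the dg category of perfect complexes on $\Y$ is smooth \cite{BLS}. For a noetherian $k$-algebra $R$, the pullback $\calt_R$ is a compact generator of $\D_{qc}(\Y_R)$ (see \cite{HR}) with derived endomorphism ring $R\otimes A$. Hence $\Rhom(\calt_R,-)$ and $-\lt_A\calt$ are inverse equivalences between $\D_{qc}(\Y_R)$ and $\D(R\otimes A)$, compatible with base change.

Serre duality \cite{Ni} gives an isomorphism of bimodules $\Rhom(\calt,\calt\otimes\omega)\simeq DA[-d]$. Evaluation then gives $DA[-d]\lt_A\calt\simeq\calt\otimes\omega$ in the derived category of $A\otimes\calo_\Y$-modules. Therefore
\begin{equation}\label{eq:serre}
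(\nu_d\calm)\lt_A\calt\simeq(\calm\lt_A\calt)\otimes\omega
\end{equation}
naturally in $R$ and in $\calm\in\D(R\otimes A)$.

\begin{defn}
A complex $F\in\D^b(\Y)$ is \emph{$\calt$-acyclic} if $\Rhom(\calt,F)$ is concentrated in degree $0$. Its \emph{dimension vector} is then that of $\Hom(\calt,F)$. We call $F$ \emph{Serre stable} if $F\simeq F\otimes\omega$.
\end{defn}

By \eqref{eq:serre}, Serre stable modules correspond to Serre stable $\calt$-acyclic complexes. The cohomology sheaves $\calh^j(F)$ of a Serre stable complex are Serre stable. For $y\colon\spec k\to\Y$ we put $\calo_y=y_*k$. This is the regular representation of the inertia group, placed at $y$. It corresponds to the Serre stable module $M_y=y^*\calt^\vee$, which has dimension vector $\vec d$.

By \cite[Section~3]{CL}, $\X^S$ is an Artin stack of finite type, obtained by stackifying the following prestack. An object over $R$ is a pair $(\calm,\theta)$, where $\calm$ is an $R\otimes A$-module, locally free over $R$ of dimension vector $\vec d$, and $\theta\colon\calm\to\nu_d\calm$ is an isomorphism. A morphism to $(\calm',\theta')$ is an isomorphism $\phi\colon\calm\to\calm'$, taken modulo $R^\times$, such that $\nu_d(\phi)\theta=\lambda\theta'\phi$ for some $\lambda\in R^\times$. The line bundles which appear in \cite{CL} are locally trivial, so omitting them does not change the stack. The same definition gives a stack $\X^S_{\vec c}$ for any dimension vector $\vec c$.

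Let $f\colon\spec R\to\Y$ have graph $\gamma\colon\spec R\to\Y_R$. The sheaf $\gamma_*\calo$ corresponds to the family $f^*\calt^\vee$. A trivialisation of $f^*\omega$ gives $\gamma_*\calo\simeq\gamma_*\calo\otimes\omega$, and hence an isomorphism $\theta$. Changing the trivialisation rescales $\theta$. This defines $\iota\colon\Y\to\X^S$.

\begin{lemma}\label{lem:sheaf}
\leavevmode
\begin{enumerate}
\item For a coherent sheaf $H$, the support of $\pi_*(\calt^\vee\otimes H)$ is $\pi(\supp H)$.
\item A $\calt$-acyclic complex of dimension vector $\vec d$ with only one non-zero cohomology sheaf is a finite length sheaf in degree $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
At each closed point of its support, $H$ has a simple quotient $S$. As $\calt$ generates, $\Hom(\calt,S)=\Rhom(\calt,S)\neq0$. Exactness of $\pi_*$ now gives (i).

Write the complex in (ii) as $H[j]$. Its class in $K_0(\Y)\simeq K_0(A)$ is $[\calo_y]$, so $\chi(\calt^\vee\otimes H\otimes\call^m)$ is independent of $m$. By (i), $H$ has finite support. Thus $H$ is itself $\calt$-acyclic, and $j=0$.
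\end{proof}

The next lemma explains the role of $e$. For curves, the same determinant argument appears in \cite[Section~2.1]{IO}.

\begin{lemma}\label{lem:support}
Let $H$ be a Serre stable coherent sheaf. If $f\colon Z\to\Y$ is a finite morphism from a normal projective variety, with image in $\supp H$, then $f^*\omega$ is torsion. In particular, $\dim\supp H\le e$.
\end{lemma}
\begin{proof}
The sheaf $f^*H\simeq f^*H\otimes f^*\omega$ has rank $r>0$. Modulo torsion, it is locally free away from codimension two. Taking determinants there shows that $f^*\omega^r$ is trivial away from codimension two, and hence on $Z$. By \cite[Th\'eor\`eme~16.6]{LMB}, each irreducible component of $\supp H$ is the image of some such $f$.
\end{proof}

Note that $e=d$ only if $\omega$ is torsion. Indeed, a power of $\omega$ descends to the coarse moduli space, which is normal, and one can take norms.

\section{The open substack of sheaves}\label{sec:open}

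In this section we show that faithfulness of $\omega$ is necessary, and that it makes $\iota$ an open immersion.

\begin{lemma}\label{lem:necessary}
If a dimension vector $\vec c$ splits, then $\X^S_{\vec c}$ is not Deligne--Mumford. If $\omega$ is not faithful, then $\vec d$ splits.
\end{lemma}
\begin{proof}
If $M',M''$ are non-zero, then scaling $M''$ embeds $\Gm$ in the inertia group of $(M'\oplus M'',\theta'\oplus\theta'')$.

Suppose that the inertia group at $y$ acts on $y^*\omega$ with kernel $N\neq1$. Write $\calo_y=F'\oplus F''$, where $F'$ consists of the $N$-invariants and $F''$ has no $N$-invariants. Both summands are non-zero and $\calt$-acyclic. Since $N$ acts trivially on $y^*\omega$, any isomorphism $\calo_y\simeq\calo_y\otimes\omega$ respects the decomposition. So both summands are Serre stable.
\end{proof}

The identification of $\W$ with $\Y$ in the next proof is essentially the case of one line bundle in \cite[Theorem~1.1]{AC}, which generalises \cite[Theorem~1.2]{CL}. We include a short argument. For varieties, compare also \cite{BP}.

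\begin{prop}\label{prop:open}
Suppose that $\omega$ is faithful. Then $\iota$ is an open immersion, and a $k$-point $(M,\theta)$ lies in its image if and only if $M\lt_A\calt$ is a sheaf. In that case $M\simeq M_y$ for some $y$.
\end{prop}
\begin{proof}
Let $(\calm,\theta)$ be a pair over $R$, and put $F=\calm\lt_A\calt$. A finite projective bimodule resolution of $A$ represents $F$ by a bounded complex of vector bundles on $\Y_R$ in degrees $\le0$. At a given point of $\Y_R$, the restriction of this complex to the fibre over $\spec R$ is exact in negative degrees if and only if $F$ is exact in negative degrees and $\calh^0(F)$ is $R$-flat \cite[Tag~00MI]{St}. These conditions are open \cite[Tag~00RC]{St}, and $\Y$ is proper. So the pairs for which all derived fibres of $F$ are sheaves form an open substack $\W\subseteq\X^S$. For such a pair, $F$ is an $R$-flat sheaf, whose geometric fibres have finite length by Lemma~\ref{lem:sheaf}. Clearly $\iota$ factors through $\W$.

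Let $q\colon P=\underline{\spec}_\Y\bigoplus_{n\in\mathbb Z}\omega^n\to\Y$ be the $\Gm$-torsor of trivialisations of $\omega$. Faithfulness means that $P$ has trivial inertia groups, so it is a separated algebraic space. By \eqref{eq:serre}, $\theta$ is an isomorphism $F\to F\otimes\omega$. This is the same as a $q_*\calo_P$-module structure on $F$. Thus $F=q_*G$ for an $R$-flat coherent sheaf $G$ on $P_R$.

A geometric fibre of $G$ has some finite length $n$. Each of its composition factors pushes forward to a sheaf of the form $\calo_y$, so $n\vec d=\vec d$ and $n=1$. The scheme-theoretic support $Z$ of $G$ is the relative spectrum of a subalgebra of $\mathcal{E}nd(F)$, so it is finite over $\Y_R$. Hence $Z$ is proper and quasi-finite, and therefore finite, over $R$. Now $\Gamma(G)$ is an invertible $R$-module, and $\Gamma(\calo_Z)$ is an $R$-subalgebra of $\End_R\Gamma(G)=R$. So $G$ is a line bundle on the graph of a unique point of $P(R)$.

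Conversely, a point of $P(R)$ and an invertible $R$-module give a pair in $\W$. The two constructions are inverse equivalences, for isomorphisms of pairs which commute with $\theta$. Dividing isomorphisms by $R^\times$ and stackifying forgets the invertible module. Rescaling $\theta$ corresponds to the action of $\Gm$ on $P$. Hence $\iota$ identifies $\Y=[P/\Gm]$ with $\W$.
\end{proof}

\section{The criterion for recovery}\label{sec:main}

We now prove Theorem~\ref{thm:1}. As in \cite{BM} and \cite{BKR}, we bound the amplitude of a complex using its Ext groups with skyscraper sheaves. Serre stability allows us to use $e$ in place of $d$.

\begin{thm}\label{thm:main}
Let $\calt$ be a tilting bundle on a smooth projective stack $\Y$. The following are equivalent.
\begin{enumerate}
\item $\iota$ is an isomorphism, so that $\calt^\vee$ is the universal representation.
\item $\X^S$ is isomorphic to $\Y$.
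\item $\omega$ is faithful, and $\Ext^i_A(M,N)=0$ for $0\le i<e/2$ and all non-isomorphic Serre stable modules $M,N$ of dimension vector $\vec d$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (i) implies (ii). Assume (ii). Then $\omega$ is faithful by Lemma~\ref{lem:necessary}, so $\iota$ is an open immersion. Its source is proper and its target is separated and connected, which gives (i). Moreover, every Serre stable module of dimension vector $\vec d$ is some $M_y$. If $M_y\not\simeq M_{y'}$, then $\calo_y$ and $\calo_{y'}$ have disjoint supports, so all Ext groups between them vanish. This gives (iii).

Assume (iii). Since $\X^S$ is of finite type, Proposition~\ref{prop:open} reduces (i) to showing that every Serre stable module $M$ of dimension vector $\vec d$ is isomorphic to some $M_y$. Suppose that $M$ is not. Put $F=M\lt_A\calt$ and $s=\lceil e/2\rceil$. Negative Ext groups between modules vanish, so
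\[\Hom(F,\calo_y[i])=0=\Hom(\calo_y,F[i])\qquad\text{for all $y$ and all $i<s$.}\]
If $\calh^b(F)$ is the top non-zero cohomology sheaf, then $\Hom(F,\calo_y[-b])=\Hom(\calh^b(F),\calo_y)$ is non-zero for $y$ in its support. The first vanishing therefore gives $F\in\D^{\le-s}$.

Consider the duality $(-)^\dagger=\mathbf{R}\mathcal{H}om(-,\omega[d])$. Since $\calo_y^\dagger\simeq\calo_y$, the second vanishing gives $F^\dagger\in\D^{\le-s}$ in the same way. The complexes $F^\dagger$ and $F$ have the same support, which has dimension at most $e$ by Lemma~\ref{lem:support}. A sheaf $H$ with support of dimension at most $e$ has $\mathcal{E}xt^i(H,\omega)=0$ for $i<d-e$, so $H^\dagger\in\D^{\ge-e}$. Applying this to the cohomology sheaves of $F^\dagger$ gives $F\simeq F^{\dagger\dagger}\in\D^{\ge s-e}$.

As $s-e\ge-s$, the non-zero complex $F$ has only one non-zero cohomology sheaf. By Lemma~\ref{lem:sheaf} it is a sheaf in degree $0$. Then $M\simeq M_y$ for some $y$ by Proposition~\ref{prop:open}, a contradiction.
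\end{proof}

\section{Splitting the dimension vector}\label{sec:split}

By Lemma~\ref{lem:necessary}, a splitting of $\vec d$ prevents $\iota$ from being an isomorphism. In this section we give two settings in which it is the only obstruction.

\begin{lemma}\label{lem:pair}
Suppose that $e\le1$, that $\omega$ is faithful, and that $\iota$ is not an isomorphism. Then there are non-zero Serre stable sheaves $F_0,F_1$ such that $F_0$ and $F_1[1]$ are $\calt$-acyclic and $[F_0]-[F_1]=[\calo_y]$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:open}, some Serre stable $\calt$-acyclic complex $F$ of dimension vector $\vec d$ is not a sheaf. Its support has dimension at most $1$. So the spectral sequence $\Ext^i(\calt,\calh^j(F))\Rightarrow\Ext^{i+j}(\calt,F)$ is confined to $i=0,1$ and degenerates. Hence $\Ext^i(\calt,\calh^j(F))=0$ unless $i+j=0$. As $\calt$ generates, only $F_0=\calh^0(F)$ and $F_1=\calh^{-1}(F)$ can be non-zero, and $F_0,F_1[1]$ are $\calt$-acyclic. Both are non-zero by Lemma~\ref{lem:sheaf}.
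\end{proof}

Lemmas~\ref{lem:necessary} and \ref{lem:pair} together give the following result. It applies to all curves, and to all surfaces on which $\omega$ is not torsion.

\begin{thm}\label{thm:split}
If $e\le1$, then the following are equivalent: $\iota$ is an isomorphism; $\X^S$ is Deligne--Mumford; $\vec d$ does not split. \qed
\end{thm}

The second setting is that of minimal global dimension. The first two steps of the proof below are known for varieties. The pullback to the total space of $\omega$ is due to Buchweitz and Hille (see \cite[Section~1]{To}). Semiampleness of $\omega^{-1}$ is due to Tomonaga \cite{To}, who uses a similar nilpotence argument.

\begin{thm}\label{thm:gldim}
If $\gldim A=d$, then the following are equivalent: $\iota$ is an isomorphism; $\vec d$ does not split; $\Y$ is Fano and $\omega$ is faithful.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:necessary}, it suffices to show that $\vec d$ splits if $\Y$ is not Fano.

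Since $\gldim A=d$, the functor $\nu_d^{-1}=\Rhom_A(DA,-)[d]$ preserves $\D^{\le0}(A)$. Hence
\begin{equation}\label{eq:vanish}
\Ext^i(\calt,F\otimes\omega^{-n})=0\qquad\text{for $i>0$, $n\ge0$ and $\calt$-acyclic $F$.}
\end{equation}
Let $q\colon\V=\underline{\spec}_\Y\bigoplus_{n\ge0}\omega^{-n}\to\Y$ be the total space of $\omega$. Taking $F=\calt$ shows that the compact generator $q^*\calt$ has no higher self-extensions. It gives an equivalence $\D_{qc}(\V)\simeq\D(\Pi)$, where $\Pi=\bigoplus_{n\ge0}\Hom(\calt,\calt\otimes\omega^{-n})$. A $k$-point $z$ of $\V$ above $y$ corresponds to a $\Pi$-module $N_z$ whose restriction to $\Pi_0=A$ is $M_y$. The trace of $a\in\Pi$ on $N_z$ is the value at $z$ of the function $\operatorname{tr}a\in\Gamma(\calo_\V)$.

Let $z$ lie off the zero section. The cocone of the evaluation map $M_y\otimes_k\calt\to\calo_y$ is $\calt$-acyclic. By \eqref{eq:vanish}, the map $M_y\otimes_k\Pi_1\to\Hom(\calt,\calo_y\otimes\omega^{-1})$ is therefore onto. In other words $N_z\Pi_1=N_z$, so the image of $\Pi_{>0}$ in $\End_kN_z$ is not nilpotent. In characteristic zero, an algebra of matrices of trace zero is nilpotent. Hence there are $n>0$ and $r\in H^0(\omega^{-n})$ with $r(z)\neq0$. As $y$ is arbitrary, $\omega^{-1}$ is semiample.

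Now suppose that $\omega^{-1}$ is not ample. Then the morphism defined by a suitable power of it contracts a curve. So there is a finite morphism $C\to\Y$ from a connected smooth projective curve on which $\omega$ is torsion. After an \'etale cover, $\omega$ is trivial on $C$, and $C$ lifts to the complement of the zero section in $\V$. Choose points $z,z'$ on this lift above distinct points of the coarse moduli space. Functions are constant on $C$, so $N_z$ and $N_{z'}$ have the same character, and hence the same composition factors. They are not isomorphic, so $N_z$ is not simple. Choose an exact sequence $0\to N'\to N_z\to N''\to0$ of non-zero $\Pi$-modules.

Take $r$ as above with $r(z)\ne0$. It acts invertibly on $N'$, and hence on the corresponding complex $G$ on $\V$. Locally, $r$ is a multiple of the fibre coordinate. So the tautological section of $q^*\omega$ induces an isomorphism $G\to G\otimes q^*\omega$. Thus $q_*G$ is Serre stable, and so is the $A$-module $N'=\Rhom(\calt,q_*G)$. The same holds for $N''$, so $\vec d$ splits.
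\end{proof}

\section{Weighted projective lines and surfaces}\label{sec:low}

In this section we make Theorem~\ref{thm:split} explicit and prove Theorem~\ref{thm:3}.

\subsection{Tubular algebras}
On a weighted projective line $\omega$ is faithful. Outside the tubular case $e=0$, so $\iota$ is an isomorphism, as shown in \cite{CL}. Let $\Y$ be tubular, so that $\omega$ has finite order $p$ and $e=1$. Then
\[f\colon C=\underline{\spec}_\Y\bigoplus_{j=0}^{p-1}\omega^j\lm\Y\]
is a Galois \'etale cover by a curve of genus one, and $f^*\omega$ is trivial. The usual slope of a sheaf $F$ on $\Y$ is $\deg f^*F/\rk F$. Write $\mu_v$ for the slope of $\calt_v$ and $d_v$ for its rank. Indecomposable bundles on $\Y$ are semistable \cite[Section~5]{GL}. By uniqueness of the Harder--Narasimhan filtration, $f^*\calt_v$ is semistable too.

The Serre stable sheaves are exactly those of the form $f_*G$. Indeed, given $\theta\colon F\simeq F\otimes\omega$, we may regard $\theta^p$ as an automorphism of $F$. It has a $p$-th root in the finite dimensional algebra $k[\theta^p]$. Dividing $\theta$ by this root makes $F$ an $f_*\calo_C$-module. The converse follows from the projection formula. If $G$ has rank $r$ and degree $\delta$, then
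\begin{equation}\label{eq:RR}
\chi(\calt_v,f_*G)=d_v(\delta-r\mu_v).
\end{equation}

\begin{thm}\label{thm:tubular}
On a tubular weighted projective line, $\iota$ fails to be an isomorphism if and only if there is an integer $n$ with $n\le\mu_v\le n+1$ for all $v$.
\end{thm}
\begin{proof}
Given such an $n$, take general line bundles $L_1,L_0$ on $C$ of degrees $n,n+1$ respectively. Semistability gives $\Hom(f^*\calt,L_1)=0$ and $\Ext^1(f^*\calt,L_0)=D\Hom(L_0,f^*\calt)=0$. So $f_*L_1[1]$ and $f_*L_0$ are Serre stable and $\calt$-acyclic. Their dimension vectors are
\begin{equation}\label{eq:two}
\big(d_v(\mu_v-n)\big)_v\qquad\text{and}\qquad\big(d_v(n+1-\mu_v)\big)_v,
\end{equation}
and hence $\vec d$ splits.

Conversely, take $F_1=f_*G$ from Lemma~\ref{lem:pair}. Since $\Hom(\calt,F_1)=0$, the sheaf $G$ has rank $r\ge1$. The dimension vector of $F_1[1]$ lies between $0$ and $\vec d$. By \eqref{eq:RR}, all $\mu_v$ lie in $[\delta/r,(\delta+1)/r]$. This interval has no integer in its interior.
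\end{proof}

To see that this case occurs, we use tubular mutation \cite{LM,Me}. This is an autoequivalence $\rho$ of $\D^b(\Y)$ with exact triangles
\[\rho F\lm F\lm\bigoplus_{j=0}^{p-1}D\Rhom(F,\omega^j)\otimes\omega^j\lm\rho F[1].\]
Thus $\rho\calo\simeq\omega$. If $F$ is an indecomposable sheaf of slope $\mu\in(0,\infty]$, then $\rho F$ is an extension of $F$ by a sum of $\deg f^*F$ line bundles $\omega^j$. It is therefore an indecomposable bundle of slope $\mu/(1+\mu)$.

Recall also that the \emph{squid algebra} of $\Y$ is the endomorphism algebra of a tilting sheaf $\calo\oplus\pi^*\calo_{\PP^1}(1)\oplus S$, where $S\neq0$ has finite length (see \cite{CK}).

\begin{cor}\label{cor:squid}
Let $\Y$ be tubular.
\begin{enumerate}
\item For every tilting bundle on $\Y$, there is one with the same endomorphism algebra for which $\X^S\not\simeq\Y$.
\item The squid algebra $A$ of $\Y$ is concealed canonical. For every sincere dimension vector $\vec c$, its stack $\X^S_{\vec c}$ is either empty or not Deligne--Mumford. In particular, $\iota$ is not an isomorphism for any tilting bundle on a weighted projective line with endomorphism algebra $A$.
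\end{enumerate}
\end{cor}
\begin{proof}
For (i), twist by a line bundle to make all slopes positive, and apply $\rho$. The resulting slopes lie in $(0,1)$.

For (ii), apply $\rho$ to the squid tilting sheaf. This gives a tilting bundle $\calt$ with endomorphism algebra $A$ and slopes $0$, $p/(p+1)$ and $1$. Let $\vec c$ be the dimension vector of a sincere Serre stable module. Applying \eqref{eq:RR} to the cohomology sheaves of the corresponding complex, we find integers $r,\delta$ with
\[c_v=d_v(\delta-r\mu_v)=(\delta-r)\,d_v\mu_v+\delta\,d_v(1-\mu_v).\]
Sincerity at the slopes $1$ and $0$ gives $\delta-r>0$ and $\delta>0$. By \eqref{eq:two} with $n=0$, the vector $\vec c$ splits, and Lemma~\ref{lem:necessary} applies. The last claim follows because the rank vector of a tilting bundle is sincere.
\end{proof}

\subsection{Surfaces}
For the rest of this section $\Y=Y$ is a smooth projective surface, with canonical class $K$.

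\begin{thm}\label{thm:surface}
Suppose that $-K$ is big. Then $\iota$ fails to be an isomorphism if and only if $\calt|_C$ is a sum of copies of $\calo_C(a)$ and $\calo_C(a+1)$ for some $(-2)$-curve $C$ and integer $a$.
\end{thm}
\begin{proof}
Given such a curve, $\calo_C(a)$ and $\calo_C(a-1)[1]$ are Serre stable and $\calt$-acyclic, and they split $\vec d$.

Conversely, take $F_0,F_1$ from Lemma~\ref{lem:pair}. Neither has a non-zero subsheaf of finite length, because $\dim\Hom(\calt,F_i)<\rk\calt$. Their first Chern classes agree. Let $\Gamma$ be the union of their supports. By Lemma~\ref{lem:support}, $K$ has degree $0$ on each component of $\Gamma$.

The intersection form on these components is negative definite. Otherwise $\Gamma$ would support a non-zero effective divisor of non-negative square. The positive part of its Zariski decomposition would be a non-zero nef class orthogonal to the big class $-K$, which is impossible. So $\Gamma$ consists of $(-2)$-curves and contracts to rational double points. In particular, $\omega$ is trivial near $\Gamma$ \cite[Theorem~2.7]{Ar}.

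Consider all pairs of sheaves $F_0,F_1$ supported on $\Gamma$ with
\[F_1\neq0,\qquad\Hom(\calt,F_1)=0=\Ext^1(\calt,F_0),\qquad[F_0]-[F_1]=[\calo_y].\]
As above, $F_0$ and $F_1$ are pure of dimension one. Choose a pair for which $\beta=c_1(F_1)$ has least degree. We have $\Ext^2(F_1,F_0)=D\Hom(F_0,F_1)=0$, since $\Hom(F_0,F_1)$ is an $\Ext^{-1}$ between modules. By Riemann--Roch, $\dim\Hom(F_1,F_0)\ge-\beta^2\ge2$. Every non-zero $\phi\colon F_1\to F_0$ is injective, since otherwise $\coker\phi,\ker\phi$ would be a pair of smaller degree. Its cokernel has class $[\calo_y]$, and so has length one.

A pencil of such maps gives an exact sequence
\[0\lm F_1\boxtimes\calo(-1)\lm F_0\boxtimes\calo\lm Q\lm0\]
on $Y\times\PP^1$, where $Q$ is flat over $\PP^1$ with fibres of length one. So $Q$ is a line bundle $\calo(b)$ on the graph of a morphism $g\colon\PP^1\to Y$. Pushing the sequence and its twist by $\calo(-1)$ down to $Y$ gives $F_0\simeq\mathbf Rg_*\calo(b)$ and $F_1\simeq\mathbf Rg_*\calo(b-1)$. Hence the image of $g$ is a component $C$ of $\Gamma$, and
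\[\Hom(g^*\calt,\calo(b-1))=0=\Ext^1(g^*\calt,\calo(b)).\]
The summands of $g^*\calt$ thus have degree $b$ or $b+1$. So the degrees of the summands of $\calt|_C$ differ by at most one.
\end{proof}

\begin{eg}
Let $Y$ be the Hirzebruch surface $\mathbb F_2$, with negative section $C$ and fibre $\ell$. For $n\ge0$, the bundle
\[\calo\oplus\calo(\ell)\oplus\calo(C+(n+2)\ell)\oplus\calo(C+(n+3)\ell)\]
is tilting and has degrees $0,1,n,n+1$ on $C$. So $\X^S\simeq Y$ exactly when $n\ge1$.
\end{eg}

\begin{eg}
Let $Y$ be the blow-up of $\PP^2$ at any number of distinct points, in any position. Take the standard tilting bundle $\calo\oplus\bigoplus_i\calo(E_i)\oplus\calo(H)\oplus\calo(2H)$, where $H$ is the class of a line and the $E_i$ are the exceptional curves. Then $\iota$ is an isomorphism. For otherwise, take $F_1$ from Lemma~\ref{lem:pair}. The numbers $-\chi(F_1(-jH))$, $j=0,1,2$, lie in $\{0,1\}$ and form a progression with difference $H\cdot c_1(F_1)$. So $F_1$ is supported on the $E_i$, contradicting Lemma~\ref{lem:support}. This example includes rational elliptic surfaces, which are covered by curves on which $\omega$ is trivial.
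\end{eg}

\section{A toric fourfold}\label{sec:fourfold}

In this section we show that Theorem~\ref{thm:split} fails for $e=2$. The idea is to mutate a tilting bundle in two opposite directions. This excludes all decomposable modules, but retains a module which does not come from a point.

Let $Z=\PP^1\times\PP^1$, viewed as the zero section of the total space $X$ of $\omega_Z$. Let $B=X\cup Z_\infty$ be the projective completion of $X$ over $Z$. For a sheaf $V$ on $B$, write $V(n)=V\otimes\calo(nZ_\infty)$. Then $\omega_B=\calo(-2)$, and $\calo(n)$ pushes down to $\bigoplus_{j=0}^n\omega_Z^{-j}$ on $Z$ for $n\geq0$. Contracting $Z$ gives a morphism $g\colon B\to\bar B$ to a projective cone. The bundle $\calo(1)$ is the pullback of an ample bundle on $\bar B$, and $X$ is the preimage of the affine cone.

Put $Y=B\times\PP^1$. Every curve on which $\omega_Y$ has degree $0$ lies in some $Z\times\{t\}$, and $\omega_Y$ is trivial there. So $e=2$.

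\begin{thm}\label{thm:fourfold}
There is a tilting bundle on $Y$ such that every Serre stable module of dimension vector $\vec d$ has endomorphism ring $k$, but $\iota$ is not an isomorphism. In particular, $\vec d$ does not split and $\X^S$ has trivial inertia groups.
\end{thm}
\begin{proof}
\emph{Step 1: the tilting bundle.} Consider the full exceptional collection
\[L_1=\calo_Z(0,-1),\qquad L_2=\calo_Z,\qquad L_3=\calo_Z(1,1),\qquad L_4=\calo_Z(1,2).\]
We use the same names for the pullbacks of these bundles. The K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
H^{>0}(Z,L_i^{-1}\otimes L_j\otimes\omega_Z^{-n})=0\qquad\text{for all $i,j$ and $n\ge0$.}
\end{equation}
So $E=\bigoplus L_i$ is a tilting bundle on $X$.

On $B$, the collection $L_1,\dots,L_4,L_1(1),\dots,L_4(1)$ is full and exceptional \cite{Or}. By Serre duality, it remains so if we replace its last term by $L_4(-1)$, placed first. The same holds if instead we replace its first term by $L_1(2)$, placed last. Both new collections are strong by \eqref{eq:kunneth}. In other words, $I\oplus J$ and $I\oplus J(1)$ are tilting, where
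\[I=L_2\oplus L_3\oplus L_2(1)\oplus L_3(1),\qquad J=L_4(-1)\oplus L_1\oplus L_4\oplus L_1(1).\]

For $i<j$, the bundle $L_i^{-1}\otimes L_j$ is globally generated. So evaluation and coevaluation give exact sequences of vector bundles
\begin{equation}\label{eq:mutate}
\begin{gathered}
0\lm I_1\lm\Hom(J,I)\otimes J\lm I\lm0,\\
0\lm I\lm D\Hom(I,J(1))\otimes J(1)\lm I_2\lm0.
\end{gathered}
\end{equation}
The bundles $U_1=J\oplus I_1$ and $U_2=J(1)\oplus I_2$ are silting mutations of tilting bundles. By \cite[Theorem~2.31]{AI}, they generate and have no positive self-extensions. Hence they are tilting.

On $X$, the bundle $U_1$ is represented by a complex in $\add E$ in degrees $0,1$, and $U_2$ by one in degrees $-1,0$. So $\Ext_X^{>0}(U_1,U_2)=0$, and therefore $R^{>0}g_*(U_1^\vee\otimes U_2)=0$. By Serre vanishing on $\bar B$, we have $\Ext^{>0}_B(U_1,U_2(m))=0$ for $m\gg0$. Thus
\[U=(U_1\boxtimes\calo_{\PP^1})\oplus(U_2(m)\boxtimes\calo_{\PP^1}(1))\]
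is tilting on $Y$, and so is $\calt=U^\vee$. A complex $F$ is $\calt$-acyclic if and only if $\RG(U\otimes F)$ lies in degree $0$.

\emph{Step 2: endomorphisms.} Let $\Lambda=\bigoplus\Lambda_{ij}$, where
\[\Lambda_{ij}=\Hom_X(L_i,L_j)=\bigoplus_{n\ge0}H^0(Z,L_i^{-1}\otimes L_j\otimes\omega_Z^{-n})\]
is graded by $n$. For $i>j$, the space $\Lambda_{ij}$ lives in degrees $\ge1$, and $\Lambda_{41}$ lives in degrees $\ge2$.

Let $F$ be Serre stable and $\calt$-acyclic, of dimension vector $\vec d$. If its support has an isolated point, then the summand of $F$ supported there is a finite length sheaf. Its dimension vector is a positive multiple of $\vec d$, so $F\simeq\calo_y$. Otherwise, Lemma~\ref{lem:support} shows that $F$ is supported on finitely many of the $Z\times\{t\}$. We may then regard $F$ as a complex on $X\times\mathbb A^1$, where both $\calo_B(1)$ and $\calo_{\PP^1}(1)$ are trivial.

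Put $F_i=\RG(L_i\otimes F)$. By $\calt$-acyclicity, $F_1$ and $F_4$ lie in degree $0$. By the first sequence in \eqref{eq:mutate}, $F_2$ and $F_3$ have no positive cohomology, and by the second they have no negative cohomology. Since $[F]=[\calo_y]$, each $F_i$ is one dimensional. So $\bigoplus F_i$ is a representation of $\Lambda\otimes k[t]$, and by tilting theory its endomorphism ring is $\End F$.

Let $i\in\{2,3\}$. As $H^1(I_1\otimes F)=0$, there is $u\in\{1,4\}$ such that some element of $\Lambda_{ui}$ gives a non-zero map $F_u\to F_i$. As $H^{-1}(I_2\otimes F)=0$, there is $w\in\{1,4\}$ such that some element of $\Lambda_{iw}$ gives a non-zero map $F_i\to F_w$. If $u=w$, the composite is a function on $X$ which vanishes on $Z$. It acts nilpotently on $F_u$, a contradiction. Hence $\{u,w\}=\{1,4\}$. An endomorphism of $F$ therefore acts by the same scalar on all four $F_i$, and $\End F=k$.

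\emph{Step 3: an extra point.} Put $(h_1,h_2,h_3,h_4)=(-1,0,0,1)$. Give the degree $n$ part of $\Lambda_{ij}$ the \emph{weight} $n+h_j-h_i$. Weights add under composition, and they are non-negative by the degree bounds in Step 2. Fix $z\in X\setminus Z$ and bases of the fibres of the $L_i$ at $z$. Define a representation $N$ of $\Lambda$ with $N_i=k$, by letting elements of weight $0$ act by their value at $z$ and elements of positive weight act by $0$.

Let $\caln\in\D^b(X)$ be the corresponding complex, so that $\RG(L_i\otimes\caln)=N_i$. Functions of positive degree act by $0$, so $\caln$ is supported on $Z$. Hence $F=\caln\boxtimes\calo_t$ is a Serre stable object of $\D^b(Y)$ for any $t\in\PP^1$.

For $i=2,3$, the degree one parts of $\Lambda_{4i}$ and $\Lambda_{i1}$ have weight $0$. They are the spaces of sections of $\calo_Z(1,0)$ or $\calo_Z(2,1)$, so each acts non-trivially on $N$. Their elements extend to maps
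\[L_4(-1)\to L_i,\qquad L_4\to L_i(1),\qquad L_i\to L_1(1),\qquad L_i(1)\to L_1(2)\]
on $B$. Consequently, $\RG(-\otimes\caln)$ takes the evaluation map in \eqref{eq:mutate} to a surjection and the coevaluation map to an injection. So $F$ is $\calt$-acyclic. Its dimension vector is $\vec d$, because the $L_i(n)$ span $K_0(B)$ and $\chi(L_i(n)\otimes\caln)=1$.

Finally, $\Lambda_{12}$ acts by $0$ on $N$, although $L_1^{-1}\otimes L_2$ is globally generated. So $F$ is not a skyscraper sheaf, and $\iota$ is not surjective.
\end{proof}

\section{Projective bundles}\label{sec:bundle}

In this section we prove Theorem~\ref{thm:4}. We twist one block of the usual tilting bundle so far that, among Serre stable complexes with the class of a point, only sheaves remain $\calt$-acyclic.

\begin{thm}\label{thm:bundle}
Let $\B$ be a smooth projective stack with a tilting bundle $\cals$, and let $\cale$ be a vector bundle on $\B$ of rank $r+1\ge2$. If the canonical bundle of $\Y=\PP(\cale)$ is faithful, then $\Y$ has a tilting bundle for which $\iota$ is an isomorphism.
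\end{thm}
\begin{proof}
Let $p\colon\Y\to\B$ be the projection, with $p_*\calo(1)=\cale$. In this proof $\pi$ and $\call$ refer to $\B$. After twisting $\cale$ by a high power of $\call$, we have $\Ext^{>0}(\cals,\cals\otimes\operatorname{Sym}^j\cale\otimes\call^m)=0$ for $1\le j\le r$ and $m\ge0$. By the projective bundle formula \cite{Or,BS},
\[\calt=p^*(\cals\otimes\call^{-m})\oplus\bigoplus_{i=1}^rp^*\cals(i)\]
is then tilting for every $m\ge0$.

To choose $m$, let $\mathfrak B$ be the set of cohomology sheaves of $\cals$-acyclic complexes on $\B$ with the dimension vector of a point. These complexes are the derived fibres of one perfect complex over the representation scheme, which is of finite type. By generic flatness, we can stratify that scheme so that the cohomology sheaves are flat over each stratum. Thus $\mathfrak B$ is a bounded family. By Serre vanishing in families, there is $m_0\geq 0$ with
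\begin{equation}\label{eq:uniform}
H^{>0}(\cals^\vee\otimes\cale^\vee\otimes V\otimes H'\otimes\call^n)=0
\end{equation}
whenever $n\ge m_0$, $H'\in\mathfrak B$, and $V$ is $\omega_\B\otimes\det\cale$ or an exterior power of $\cale$. Take $m=m_0+\dim\B$.

Let $F$ be Serre stable and $\calt$-acyclic, of dimension vector $\vec d$. Let $H=\calh^j(F)$ be non-zero, and put $H_i=p_*(H(-i))$. Since
\[\omega_\Y=p^*(\omega_\B\otimes\det\cale)(-r-1),\]
Lemma~\ref{lem:support} shows that the support of $F$ is finite over $\B$. So $H_i$ is non-zero and equals $\calh^j(\mathbf Rp_*F(-i))$. For $1\le i\le r$, the complex $\mathbf Rp_*F(-i)$ is $\cals$-acyclic with the dimension vector of a point. Hence $H_1,\dots,H_r\in\mathfrak B$. Serre stability gives $H_{-1}\simeq H_r\otimes\omega_\B\otimes\det\cale$. The Koszul complex of $p^*\cale\to\calo(1)$ gives an exact sequence
\[0\lm\textstyle\bigwedge^{r+1}\cale\otimes H_r\lm\cdots\lm\bigwedge^2\cale\otimes H_1\lm\cale\otimes H_0\lm H_{-1}\lm0.\]

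Tensor this sequence with $\cals^\vee\otimes\cale^\vee\otimes\call^n$, where $n\ge m_0$. By \eqref{eq:uniform}, every term other than the one involving $H_0$ has no higher cohomology, so that term has none either. As $\calo$ is a summand of $\cale^\vee\otimes\cale$, we get $H^{>0}(\cals^\vee\otimes H_0\otimes\call^n)=0$ for $n\ge m_0$. This holds for every $j$, so the hypercohomology spectral sequence gives
\[\Ext^j(p^*(\cals\otimes\call^{-m}),F)=H^0(\cals^\vee\otimes H_0\otimes\call^m).\]
The sheaf $\pi_*(\cals^\vee\otimes H_0\otimes\call^m)$ is non-zero by Lemma~\ref{lem:sheaf}. It is $0$-regular, hence globally generated, so the right hand side is non-zero. Since $F$ is $\calt$-acyclic, $j=0$. Thus $F$ is a sheaf, and Proposition~\ref{prop:open} completes the proof.
\end{proof}

\end{document}
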